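\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\Coll}{\mathrm{Coll}}

\begin{document}
\title{Narrow systems and squares with two clubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson proved, from infinitely many supercompact cardinals, that the narrow system property at $\aleph_{\omega+1}$ is consistent with $\square_{\aleph_\omega, <\aleph_\omega}$. From a proper class of supercompact cardinals, he obtained the property at all regular cardinals. We derive both theorems from one short argument, in which no more than two conditions are extended at a time. The argument also improves $\square_{\aleph_\omega, <\aleph_\omega}$ to $\square_{\aleph_\omega, 2}$, which is optimal.
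\end{abstract}
\maketitle

\section{Introduction}

Compactness at the successor of a singular cardinal is usually in tension with square principles. The tree property at $\aleph_{\omega+1}$, for instance, is already refuted by weak square. Narrow systems, which Magidor and Shelah \cite{ms} isolated in order to find branches through trees, behave differently. In \cite[Theorem 5.3]{lh}, Lambie-Hanson starts from infinitely many supercompact cardinals and forces $\square_{\aleph_\omega,<\aleph_\omega}$ while giving every narrow system of height $\aleph_{\omega+1}$ a cofinal branch. In \cite[Theorem 5.2]{lh}, he starts from a proper class of supercompact cardinals and gives cofinal branches to narrow systems of all heights; this is extended to systems over directed sets in \cite{revisited}. Our purpose is to give a simpler proof of these two theorems of \cite{lh}, from the same hypotheses.

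The proofs in \cite{lh} find branches in a further forcing extension and then pull them back with one of two preservation lemmas, both descended from a lemma of Sinapova \cite{sinapova}. The global theorem uses a lemma for closed forcing, proved by building a binary tree of conditions. The square theorem uses a lemma of Neeman \cite{neeman}, which, for a system of width $\theta$, requires a product of $\theta^+$ copies of the forcing to be distributive. That forcing is composed of a threading poset, a quotient of a L\'evy collapse supplied by Magidor's absorption lemma \cite{magidor}, and the image of a tail of the iteration under an elementary embedding. The shortest alternative known to us is that of Hayut and Magidor \cite[Section 3]{hm}, who replace absorption by Laver indestructibility but still add at least $\theta^+$ mutually generic threads. In both arguments, the square sequence needs room for all of these threads at a single level.

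Our main observation is that the $\theta^+$ conditions needed for the final pigeonhole argument can be produced one after another. We split a condition in two, set one half aside for good, split the other half, and continue. Only two conditions are under construction at any moment, so one lemma covers both theorems, and two clubs at each level are enough. We also read descending sequences of conditions directly from one coordinate of the collapse. As a result, we need no threading poset, no infinite powers, no absorption lemma and no Laver preparation, and the embedding is lifted only through a single L\'evy collapse.

Several ingredients are borrowed. The iteration of collapses and the use of the level $\sup j``\lambda$ are as in \cite{lh}, and the pattern of splitting followed by counting is common to the preservation lemmas above. The order in which we split is the familiar one for extracting an antichain from a long chain in a splitting tree. Our good sequences are essentially plays of a Banach--Mazur game, and they do the work of threads. Adding such a play with a collapse, and taking a lower bound for it, is a technique found in K\"onig \cite{koenig}, building on Foreman \cite{foreman}. Finally, two clubs were already known to be compatible with special cases of the narrow system property: see Shani \cite{shani} for ascent paths in Aronszajn trees and Lambie-Hanson \cite{trees} for subadditive functions. We are not aware of an earlier model of $\square_{\aleph_\omega,2}$ with the full narrow system property at $\aleph_{\omega+1}$.

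In Section \ref{systemSect}, we translate systems into colorings. In Section \ref{forcingSect}, we define a closure property and check it for the forcing that adds a square sequence. Section \ref{preservationSect} contains the splitting argument, and Section \ref{squareSect} contains the consistency results, Theorems \ref{squarethm} and \ref{globalthm}.

We write $q \leq p$ when $q$ is the stronger condition. Decreasing sequences may repeat terms, and a poset is \emph{$\nu$-closed} if its decreasing sequences of length less than $\nu$ have lower bounds. We take $\Coll(\nu,<\kappa)$ to be the product, with supports of size less than $\nu$, of the trees ${}^{<\nu}\alpha$ for $\alpha<\kappa$, each ordered by end-extension.

\section{Narrow systems} \label{systemSect}

\begin{definition} \label{systemdef}
Let $\lambda$ be an infinite regular cardinal. A \emph{system of height $\lambda$} consists of an unbounded set $I \subseteq \lambda$, levels $S_\alpha = \{\alpha\} \times \rho_\alpha$ for $\alpha \in I$, where each $\rho_\alpha$ is a nonzero cardinal below $\lambda$, and a set $\mathcal{R}$ of fewer than $\lambda$ transitive relations on the union of the levels, such that:
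\begin{enumerate}
\item if $R \in \mathcal{R}$ and $u <_R v$, then $u$ lies on a lower level than $v$;
\item if $R \in \mathcal{R}$ and $u, v <_R w$, then $u$ and $v$ are $R$-comparable, i.e., $u = v$, $u <_R v$, or $v <_R u$;
\item if $\alpha<\beta$ are in $I$, then $u <_R v$ for some $u \in S_\alpha$, $v \in S_\beta$, and $R \in \mathcal{R}$.
\end{enumerate}
Its \emph{width} is $\theta = \max(\sup_{\alpha \in I} \rho_\alpha, |\mathcal{R}|)$, and it is \emph{narrow} if $\theta^+<\lambda$. A \emph{cofinal branch} is a set of nodes that meets unboundedly many levels and whose members are pairwise $R$-comparable for one fixed $R \in \mathcal{R}$. The \emph{narrow system property} $NSP(\lambda)$ says that all narrow systems of height $\lambda$ have cofinal branches.
\end{definition}

Systems will enter our arguments only through the next proposition.

\begin{proposition} \label{coloringprop}
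Suppose that some system of height $\lambda$ and width $\theta$ has no cofinal branch. Then $\theta$ is infinite, and there are a function $c:[\lambda]^2 \rightarrow \theta$ and relations $<_i$ on $\lambda$, for $i<\theta$, such that, for all $i<\theta$:
\begin{enumerate}
\item[(S1)] if $\alpha<\beta<\gamma$ and $c(\alpha,\gamma) = c(\beta,\gamma) = i$, then $\alpha <_i \beta$;
\item[(S2)] if $\alpha<\beta<\gamma$, $\alpha <_i \gamma$, and $\beta <_i \gamma$, then $\alpha <_i \beta$;
\item[(S3)] every unbounded subset of $\lambda$ has elements $\alpha<\beta$ with $\alpha \not<_i \beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Renumber the levels so that $I = \lambda$, and use $J = \mathcal{R} \times \theta \times \theta$ as the set of colors. Let $c(\alpha,\beta)$ be a triple $(R,x,y)$ with $(\alpha,x) <_R (\beta,y)$. For $i = (R,x,y)$, let $\alpha <_i \beta$ mean that $(\alpha,x) <_R (\beta,x)$. Clauses (1) and (2) of Definition \ref{systemdef} give (S1) and (S2). If $X$ were a counterexample to (S3), then $X \times \{x\}$ would be a cofinal branch.

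Suppose that $\theta$ is finite, and fix an ultrafilter on $\lambda$ containing the co-bounded sets. For each $\alpha$, the function $c(\alpha,\cdot)$ is constant on a set in the ultrafilter, say with value $f(\alpha)$. Some fiber of $f$ is unbounded, and by (S1) it contradicts (S3). So $\theta$ is infinite, and we may identify $J$ with $\theta$.
\end{proof}

\section{Forcing preliminaries} \label{forcingSect}

We use a form of strategic closure in which two plays can be continued by the same move. Call two decreasing sequences \emph{mutually cofinal} if every term of either one is extended by some term of the other.

\begin{definition}
Let $\nu$ be an infinite cardinal and $\bb{Q}$ a poset. A \emph{limit rule} $L$ assigns, to each decreasing sequence $t$ from $\bb{Q}$ of length at most $\nu$, a set $L(t)$ of lower bounds for $t$. When the length of $t$ is zero or a successor, $L(t)$ must consist of all of its lower bounds. Such a sequence $t$ is \emph{good} if $t(\xi) \in L(t \restriction \xi)$ for all $\xi \in \mathrm{dom}(t)$.

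We call $\bb{Q}$ \emph{pairwise $(\nu+1)$-closed} if it has a limit rule such that
\[
L(t) \cap L(t') \neq \emptyset \quad \text{whenever $t$ and $t'$ are good and mutually cofinal.}
\]
\end{definition}

\begin{remark} \label{closureremark}
Every $\nu^+$-closed poset is pairwise $(\nu+1)$-closed: let $L(t)$ always be the set of all lower bounds. The property also passes from a poset to its part below any condition.

Taking $t = t'$, we see that $L(t) \neq \emptyset$ for every good $t$. We can thus build a good sequence of length $\nu$, choosing freely at stage $0$ and at successor stages, and then take a lower bound. So, in a pairwise $(\nu+1)$-closed poset, any $\nu$ dense open sets have dense intersection. In particular, the poset adds no $\nu$-sequences of ordinals.
\end{remark}

\begin{proposition} \label{iterationprop}
If $\bb{P}$ is pairwise $(\nu+1)$-closed and forces $\dot{\bb{Q}}$ to be pairwise $(\nu+1)$-closed, then $\bb{P} * \dot{\bb{Q}}$ is pairwise $(\nu+1)$-closed.
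\end{proposition}

\begin{proof}
Let $L_0$ and $\dot{L}_1$ be witnesses. Given a decreasing sequence $t$, let $t_0$ be its sequence of first coordinates, and let $\dot{t}_1$ name its sequence of second coordinates. Put $(p,\dot{q})$ in $L(t)$ if $p \in L_0(t_0)$ and $p \Vdash \dot{q} \in \dot{L}_1(\dot{t}_1)$. This is a limit rule.

If $t$ and $t'$ are good and mutually cofinal, then so are $t_0$ and $t'_0$, and there is $p \in L_0(t_0) \cap L_0(t'_0)$. As $p$ extends all of the first coordinates, it forces that $\dot{t}_1$ and $\dot{t}'_1$ are good and mutually cofinal. Choose $\dot{q}$ with $p \Vdash \dot{q} \in \dot{L}_1(\dot{t}_1) \cap \dot{L}_1(\dot{t}'_1)$. Then $(p,\dot{q}) \in L(t) \cap L(t')$.
\end{proof}

We turn to the square principle and the usual poset for adding it (see \cite{cfm}).

\begin{definition}
$\square_{\aleph_\omega,2}$ asserts that there is a sequence $\langle \mathcal{C}_\alpha \mid \alpha<\aleph_{\omega+1} \rangle$ such that, for each limit ordinal $\beta<\aleph_{\omega+1}$:
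\begin{enumerate}
\item $\mathcal{C}_\beta$ consists of one or two clubs in $\beta$, each of order type at most $\aleph_\omega$;
\item if $C \in \mathcal{C}_\beta$ and $\alpha<\beta$ is a limit point of $C$, then $C \cap \alpha \in \mathcal{C}_\alpha$.
\end{enumerate}
The weaker principle $\square_{\aleph_\omega,<\aleph_\omega}$ allows $1 \leq |\mathcal{C}_\beta| < \aleph_\omega$ in (1).

The poset $\bb{S}$ consists of the sequences $p = \langle \mathcal{C}^p_\alpha \mid \alpha \leq \gamma^p \rangle$, with $\gamma^p<\aleph_{\omega+1}$, that satisfy (1) and (2) at all limit $\beta \leq \gamma^p$ and have empty entries elsewhere. It is ordered by end-extension.
\end{definition}

\begin{proposition} \label{squareprop}
$\bb{S}$ is pairwise $(\nu+1)$-closed for every infinite cardinal $\nu<\aleph_\omega$.
\end{proposition}

\begin{proof}
If a decreasing sequence $t$ is empty or has a strongest term, let $L(t)$ consist of all of its lower bounds. Otherwise, let $\gamma_t$ be the supremum of $\{\gamma^{t(\xi)} \mid \xi \in \mathrm{dom}(t)\}$, let $C_t$ be the closure of this set in $\gamma_t$, and let $L(t)$ consist of the lower bounds $p$ with $C_t \in \mathcal{C}^p_{\gamma_t}$.

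Let $t$ and $t'$ be good and mutually cofinal; we may assume that they are nonempty. If one has a strongest term, then the other has the same strongest term, and it lies in $L(t) \cap L(t')$. Otherwise, the terms of $t$ and the terms of $t'$ have the same union, a sequence of limit length $\gamma = \gamma_t = \gamma_{t'}$. Extend this union to $p$ by setting
\[
\mathcal{C}^p_\gamma = \{C_t, C_{t'}\}.
\]
Both clubs have size at most $\nu$, so (1) holds. For (2), let $\alpha<\gamma$ be a limit point of, say, $C_t$, and let $\xi$ be least with $\gamma^{t(\xi)} \geq \alpha$. Then $t \restriction \xi$ has no strongest term, $\gamma_{t \restriction \xi} = \alpha$, and $C_{t \restriction \xi} = C_t \cap \alpha$. Since $t$ is good, this set belongs to $\mathcal{C}^{t(\xi)}_\alpha = \mathcal{C}^p_\alpha$. So $p$ is a condition, and it lies in $L(t) \cap L(t')$.
\end{proof}

\begin{corollary} \label{squarecor}
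$\bb{S}$ preserves all cardinals up to and including $\aleph_{\omega+1}$ and forces $\square_{\aleph_\omega,2}$.
\end{corollary}

\begin{proof}
For each $n$, an intersection of $\aleph_n$ dense open sets is dense and open. Intersecting in two steps, we get the same for $\aleph_\omega$ sets, which gives the first assertion. It also shows, by induction on $\alpha<\aleph_{\omega+1}$, that $\{p \mid \gamma^p \geq \alpha\}$ is dense: successor steps are trivial, and at a limit this set is the intersection of the earlier ones. So the generic sequence has length $\aleph_{\omega+1}$.
\end{proof}

Beyond the basic theory of forcing, we quote only the following general facts. For (1), see \cite{ls}; for (2)--(4), see \cite{cummings}; for (5), see \cite[Lemma 10]{rw}.

\begin{fact} \label{standardfact}
\leavevmode
\begin{enumerate}
\item A supercompact cardinal $\kappa$ stays supercompact after forcing of size less than $\kappa$.
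\item If $M$ is an inner model closed under $\delta$-sequences, $\bb{P} \in M$ has size at most $\delta$, and $G$ is $\bb{P}$-generic over $V$, then $M[G]$ is closed under $\delta$-sequences in $V[G]$.
\item If $j:V \rightarrow M$ is elementary, $G$ is $\bb{P}$-generic over $V$, and $G' \supseteq j``G$ is $j(\bb{P})$-generic over $M$, then $j$ extends to an elementary map from $V[G]$ to $M[G']$.
\item In a full-support iteration, if the iterands in an interval are all forced to be $\nu$-closed, then so is the part of the iteration over that interval.
\item A definable iteration of length $\mathrm{On}$ preserves ZFC if, for every regular $\nu$, it factors as a set forcing followed by a $\nu$-closed tail.
\end{enumerate}
\end{fact}

\section{A preservation lemma} \label{preservationSect}

A generic embedding will partition the height of a system into $\theta$ chains, one for each relation $<_i$. The following lemma says when this is incompatible with (S3).

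\begin{lemma} \label{preservationlemma}
Let $\theta<\nu<\lambda$ be infinite cardinals. Suppose that $\bb{Q}$ forces that $\nu$ and $\lambda$ are regular and that $\langle \dot{<}_i \mid i<\theta \rangle$ is a sequence of relations on $\lambda$ satisfying \textup{(S2)} and \textup{(S3)}. Let $\bb{R}$ be a poset and $\pi:\bb{R} \rightarrow \bb{Q}$ an order-preserving map such that:
\begin{enumerate}
\item[(a)] whenever $q \leq \pi(r)$, there is $r' \leq r$ with $\pi(r') = q$;
\item[(b)] $\bb{D} = \{(r,s) \in \bb{R} \times \bb{R} \mid \pi(r) = \pi(s)\}$, ordered coordinatewise, is $\nu$-closed;
\item[(c)] the image under $\pi$ of any decreasing $\nu$-sequence has a lower bound in $\bb{Q}$.
\end{enumerate}
Then there is no $\bb{R}$-name $\dot{f}$ for a function from $\lambda$ to $\theta$ such that:
\begin{enumerate}
\item[(d)] whenever $\alpha<\beta$ and $r \Vdash_{\bb{R}} \dot{f}(\alpha) = \dot{f}(\beta) = i$, we have $\pi(r) \Vdash_{\bb{Q}} \alpha <_i \beta$.
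\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\dot{f}$ is such a name. In an extension by a generic $H \subseteq \bb{Q}$, define, for $r \in \bb{R}$ and $i<\theta$,
\[
X_i(r) = \{\alpha<\lambda \mid \text{some } r' \leq r \text{ with } \pi(r') \in H \text{ forces } \dot{f}(\alpha) = i\},
\]
where the forcing relation is that of the ground model. These sets shrink as $r$ is strengthened. By (a), for each $\alpha$, the images of those $r' \leq r$ that decide $\dot{f}(\alpha)$ are dense below $\pi(r)$. Hence
\begin{equation} \label{covereq}
\bigcup_{i<\theta} X_i(r) = \lambda \quad \text{whenever } \pi(r) \in H.
\end{equation}
Let $D_i$ be the set of $(r,s) \in \bb{D}$ such that $\pi(r)$ forces $X_i(r) \cap X_i(s)$ to be bounded in $\lambda$. This is an open subset of $\bb{D}$.

\begin{claim}
Each $D_i$ is dense in $\bb{D}$.
\end{claim}

\begin{proof}
Fix $(r,s) \in \bb{D}$ and a generic $H$ containing $\pi(r)$. It is enough to find $r' \leq r$ and $s' \leq s$, with images in $H$, for which $X_i(r') \cap X_i(s')$ is bounded. Indeed, some $q \in H$ below both images then forces this, and by (a) we can extend $r'$ and $s'$ to conditions with image $q$.

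If $X_i(r) \cap X_i(s)$ is bounded, we are done. If not, then by (S3) it has elements $\alpha<\beta$ with $\alpha \not<_i \beta$. Let $r'$ witness that $\alpha \in X_i(r)$, and let $s'$ witness that $\beta \in X_i(s)$. By (d), any $\gamma>\beta$ in $X_i(r') \cap X_i(s')$ would satisfy both $\alpha <_i \gamma$ and $\beta <_i \gamma$, contrary to (S2). So $X_i(r') \cap X_i(s') \subseteq \beta+1$.
\end{proof}

By (b), $D = \bigcap_{i<\theta} D_i$ is dense in $\bb{D}$. By recursion on $\xi<\nu$, use (b) again to choose
\[
(r_\xi,s_\xi) \in D \quad \text{with} \quad (r_\xi,s_\xi) \leq (r_\zeta,r_\zeta) \text{ for all } \zeta<\xi.
\]
The conditions $r_\xi$ are decreasing, so by (c) there is a generic $H$ that contains $\pi(r_\xi) = \pi(s_\xi)$ for every $\xi<\nu$. Work in the extension by $H$. For $\zeta<\xi<\nu$ and $i<\theta$, the set
\[
X_i(s_\xi) \cap X_i(s_\zeta) \subseteq X_i(r_\zeta) \cap X_i(s_\zeta)
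\]
is bounded. Since $\lambda>\nu$ is regular, some $\gamma<\lambda$ lies in none of these sets. Thus, for each $i<\theta$, at most one $\xi<\nu$ has $\gamma \in X_i(s_\xi)$. By \eqref{covereq}, however, every $\xi<\nu$ has this property for some $i$. This contradicts $\theta<\nu$.
\end{proof}

\section{Square and the narrow system property} \label{squareSect}

We first show that a L\'evy collapse supplies the objects in Lemma \ref{preservationlemma}. For $\kappa$-directed closed $\bb{Q}$, the next result is due to Lambie-Hanson \cite[Theorem 5.1]{lh}.

\begin{theorem} \label{collapsethm}
Suppose that $\nu$ is regular and uncountable, $\kappa>\nu$ is supercompact, and $G$ is $\Coll(\nu,<\kappa)$-generic over $V$. In $V[G]$, let $\bb{Q}$ be pairwise $(\nu+1)$-closed. Then $\bb{Q}$ forces that every system of width less than $\nu$ and height greater than $\nu$ has a cofinal branch.
\end{theorem}

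\begin{proof}
Suppose not, and work in $V[G]$, where $\kappa = \nu^+$. After restricting $\bb{Q}$ below a condition, we may fix an infinite $\theta<\nu$, a cardinal $\lambda \geq \kappa$ that is forced to be regular, and names $\dot{c}$ and $\langle \dot{<}_i \mid i<\theta \rangle$ that are forced to be as in Proposition \ref{coloringprop}. By Remark \ref{closureremark}, $\nu$ stays regular after forcing with $\bb{Q}$. Choose a cardinal $\delta \geq \lambda + |\bb{Q}|$ with $\delta^{<\nu} = \delta$, and assume that the conditions of $\bb{Q}$ are ordinals below $\delta$. Let $L$ witness that $\bb{Q}$ is pairwise $(\nu+1)$-closed.

In $V$, take an elementary $j:V \rightarrow M$ with critical point $\kappa$ such that $j(\kappa)>\delta$ and $M$ is closed under $\delta$-sequences. Then
\[
j(\Coll(\nu,<\kappa)) = \Coll(\nu,<\kappa) \times \bb{R}_0,
\]
where $\bb{R}_0$ is the part of the collapse with coordinates in $[\kappa,j(\kappa))$. As $G$ adds no sequences of length less than $\nu$, decreasing sequences from $\bb{R}_0$ of such length still have their coordinatewise unions in $\bb{R}_0$. We will contradict Lemma \ref{preservationlemma} in $V[G]$, using a dense subset of $\bb{R}_0$.

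Turn each $\sigma \in {}^{<\nu}\delta$ into a good sequence $e(\sigma)$ of the same length by correcting its illegal moves:
\[
e(\sigma)(\xi) =
\begin{cases}
\sigma(\xi) & \text{if } \sigma(\xi) \in L(e(\sigma) \restriction \xi), \\
\text{the least ordinal in } L(e(\sigma) \restriction \xi) & \text{otherwise.}
\end{cases}
\]
Note that $e$ commutes with taking initial segments. For $r \in \bb{R}_0$, let $t_r = e(r(\delta))$, and let $r^\frown q$ be the result of appending $q$ to $r(\delta)$. Let $\bb{R}$ be the dense set of $r \in \bb{R}_0$ for which $t_r$ has a last term, and let $\pi(r)$ be that term. Then $\pi$ is order-preserving, and $\pi(r^\frown q) = q$ whenever $q \in L(t_r)$.

This gives (a) at once. For (b), take a decreasing sequence of fewer than $\nu$ pairs $(r_\xi,s_\xi) \in \bb{D}$, and let $r$ and $s$ be the coordinatewise unions of the $r_\xi$ and of the $s_\xi$. The conditions $\pi(r_\xi) = \pi(s_\xi)$ occur cofinally in both $t_r$ and $t_s$, so these good sequences are mutually cofinal. For any $q \in L(t_r) \cap L(t_s)$, the pair $(r^\frown q, s^\frown q)$ is a lower bound in $\bb{D}$. For (c), if $\langle r_\xi \mid \xi<\nu \rangle$ is decreasing, then $\bigcup_{\xi<\nu} t_{r_\xi}$ is good and so has a lower bound.

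It remains to find a name as in (d). Let $K$ be $\bb{R}_0$-generic over $V[G]$, and extend $j$ to $j:V[G] \rightarrow N = M[G \times K]$. Let
\[
t = \bigcup_{r \in K} t_r \quad \text{and} \quad t^* = \langle j(t(\xi)) \mid \xi<\nu \rangle.
\]
We have $j \restriction \delta \in M$ and, by Fact \ref{standardfact}(2), $e \in M[G]$, so $t^* \in N$. For each $\xi<\nu$, $t \restriction \xi$ is a good sequence in $V[G]$, and $t^* \restriction \xi = j(t \restriction \xi)$. Hence $t^*$ is good with respect to $j(L)$, and it has a lower bound $q^* \in j(\bb{Q})$.

Let $\eta = \sup j``\lambda$. Since $j``\lambda \in M$ and $j(\lambda)>\lambda$ is regular in $M$, we have $\eta<j(\lambda)$. In $N$, $|\lambda| = \nu$ and $j(\bb{Q})$ is pairwise $(\nu+1)$-closed. By Remark \ref{closureremark}, we may therefore strengthen $q^*$ so that, for every $\alpha<\lambda$, it decides $j(\dot{c})(j(\alpha),\eta)$. Call the value $f(\alpha)$; it is less than $j(\theta) = \theta$.

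If $\alpha<\beta$ and $f(\alpha) = f(\beta) = i$, then, by (S1), $q^*$ forces that $(j(\alpha),j(\beta))$ belongs to $j(\dot{<}_i)$. Also, $q^* \leq j(\pi(r))$ for every $r \in K \cap \bb{R}$. By elementarity, $f$ has the following property:
\begin{enumerate}
\item[$(*)$] if $\alpha<\beta$ and $f(\alpha) = f(\beta) = i$, then there is no $r \in K \cap \bb{R}$ such that $\pi(r)$ forces $\alpha \not<_i \beta$ over $V[G]$.
\end{enumerate}
As $K$ was arbitrary, $V[G]$ contains an $\bb{R}$-name $\dot{f}$ for a function from $\lambda$ to $\theta$ satisfying $(*)$. Suppose that $\alpha<\beta$ and $r \Vdash \dot{f}(\alpha) = \dot{f}(\beta) = i$. If some $q \leq \pi(r)$ forced $\alpha \not<_i \beta$, then $(*)$ would fail for any generic containing $r^\frown q$. So $\pi(r) \Vdash \alpha <_i \beta$. This proves (d) and contradicts Lemma \ref{preservationlemma}.
\end{proof}

The two consistency results now follow by iterating.

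\begin{theorem} \label{squarethm}
If there are infinitely many supercompact cardinals, then some forcing extension satisfies $NSP(\aleph_{\omega+1})$ together with $\square_{\aleph_\omega,2}$, and hence with $\square_{\aleph_\omega,<\aleph_\omega}$.
\end{theorem}

\begin{proof}
List the supercompact cardinals in increasing order as $\kappa_0, \kappa_1, \ldots$. Define a full-support iteration whose iterand at stage $k$ is the following poset, computed in $V^{\bb{P}_k}$:
\begin{itemize}
\item $\Coll(\aleph_k,<\kappa_k)$, if $k$ is a successor ordinal;
\item $\bb{S}$, if $k = \omega$;
\item the trivial poset otherwise.
\end{itemize}
Our model is $V^{\bb{P}_{\omega+1}}$, but the next paragraph applies at every length for which the iteration is defined.

Let $k$ be a successor ordinal, let $\ell>k$, and let $\nu$ be the $\aleph_k$ of $V^{\bb{P}_k}$. Since $\kappa_k$ is inaccessible and exceeds $k$ and all earlier $\kappa_m$, we have $|\bb{P}_k|<\kappa_k$. So, in $V^{\bb{P}_k}$, $\kappa_k$ is supercompact and greater than $\nu$. All iterands after stage $k$, apart from $\bb{S}$, are $\nu^+$-closed. The forcing that leads from $V^{\bb{P}_{k+1}}$ to $V^{\bb{P}_\ell}$ is thus $\nu^+$-closed, unless $k<\omega<\ell$, in which case it is $\bb{S}$ preceded and followed by $\nu^+$-closed forcing. By Propositions \ref{iterationprop} and \ref{squareprop}, it is pairwise $(\nu+1)$-closed in both cases. Hence $\nu$ is still $\aleph_k$ in $V^{\bb{P}_\ell}$, and Theorem \ref{collapsethm}, applied over $V^{\bb{P}_k}$, shows:
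\begin{enumerate}
\item[$(\dagger)$] in $V^{\bb{P}_\ell}$, every system of width less than $\aleph_k$ and height greater than $\aleph_k$ has a cofinal branch.
\end{enumerate}

Now take $\ell = \omega+1$. A narrow system of height $\aleph_{\omega+1}$ has width less than $\aleph_k$ for some $0<k<\omega$, so $(\dagger)$ gives $NSP(\aleph_{\omega+1})$. Corollary \ref{squarecor} gives $\square_{\aleph_\omega,2}$.
\end{proof}

\begin{theorem} \label{globalthm}
If there is a proper class of supercompact cardinals, then, in some class forcing extension, $NSP(\lambda)$ holds for every regular $\lambda$. Moreover, $\square_{\aleph_\omega,2}$ holds in this extension.
\end{theorem}

\begin{proof}
Continue the iteration above through all of the ordinals, and force with the direct limit of the posets $\bb{P}_\ell$. For every successor $k>\omega$, the tail from stage $k$ is $\aleph_k$-closed. The extension $\bigcup_{\ell} V^{\bb{P}_\ell}$ therefore satisfies ZFC, and the sequence added at stage $\omega$ still witnesses $\square_{\aleph_\omega,2}$ there.

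Suppose that the extension contains a narrow system with no cofinal branch. By Proposition \ref{coloringprop}, its width is $\aleph_m$ for some ordinal $m$. Let $k = m+1$, and choose $\ell>k$ so that the system lies in $V^{\bb{P}_\ell}$. This model has the same $\aleph_k$ as the final extension, so in it the system has width less than $\aleph_k$ and regular height greater than $\aleph_k$. By $(\dagger)$, the system has a cofinal branch, a contradiction.
\end{proof}

\begin{remark}
The number of clubs in Theorem \ref{squarethm} cannot be lowered to one: by \cite[Section 6]{lh}, Jensen's principle $\square_{\aleph_\omega}$ yields a system of height $\aleph_{\omega+1}$ and countable width with no cofinal branch.
\end{remark}

\end{document}
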